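\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\sg}{\overline{\sigma}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\title{Computing Mixed Schatten Norms of Positive Maps\\ by Power Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

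\begin{document}
\maketitle

\begin{abstract}
The $S_q\to S_p$ norm of a positive map between matrix algebras is the noncommutative counterpart of the $\ell_q\to\ell_p$ norm of a nonnegative matrix. For nonnegative matrices and $p\le q$, Boyd's power iteration from 1974 finds this norm. \emph{Does the same iteration work for positive maps?} The existing analysis, in Hilbert's projective metric, is confined to $p\le2\le q$. For other exponents, the known polynomial-time algorithm is the ellipsoid method, and it is stated for completely positive maps. We prove that the power iteration works for every positive map and all $1<p\le q<\infty$.

For inputs of size $n\times n$ and $p<q$, it finds the norm and the maximizer to accuracy $\eps$ in $O\big(\frac{q-1}{q-p}\log\frac{\log n}{\eps}\big)$ iterations, whatever the conditioning of the map. For $p=q$, it finds the norm in $O(\eps^{-1}\log n)$ iterations. The first guarantee also tolerates additive errors in the iterates.

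Following Padmanabhan's analysis of Lewis weights, we measure progress by relative entropy from the true solution. Each update contracts the quantum relative entropy by $\frac{p-1}{q-1}$, and this factor is sharp. The proof differentiates a three-lines inequality at the edge of its strip. The same inequality gives a linearly convergent algorithm for the Petz--Augustin mean of every order in $(0,1)$.
\end{abstract}

\section{Introduction}

How much can a linear map enlarge its input, when input and output are measured in different norms? For maps acting on matrices, such as quantum channels, the natural norms are the Schatten norms $\|X\|_r=(\Tr|X|^r)^{1/r}$. The resulting operator norms express output entropies, hypercontractive inequalities, and many optimized R\'enyi divergences.

\begin{definition}[Mixed Schatten norm]
Let $M_n$ be the space of complex $n\times n$ matrices. A linear map $\Phi:M_n\to M_m$ is \emph{positive} if $\Phi(X)\succeq0$ whenever $X\succeq0$. Its $S_q\to S_p$ norm is
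\[
\|\Phi\|_{q\to p}:=\max\{\|\Phi(X)\|_p:\ X\in M_n,\ \|X\|_q=1\}.
\]
\end{definition}

This is the maximum of a convex function, and some restriction on the exponents is needed to compute it: for $q=1<p$ the problem is NP-hard even for quantum channels~\cite{KFR25}. We study the range $p\le q$. The first-order condition at a positive semidefinite maximizer reads $\Phi^*(\Phi(X)^{p-1})\propto X^{q-1}$, and solving it for the $X$ on the right gives an algorithm.

\begin{definition}[Power iteration~\cite{Boy74,SC22}]\label{def:power}
For $1<p\le q<\infty$, the power iteration starts from $X_0=n^{-1/q}I$ and sets
\begin{equation}\label{eq:power}
X_{t+1}\ \propto\ \Big(\Phi^*\big(\Phi(X_t)^{p-1}\big)\Big)^{1/(q-1)},\qquad \|X_{t+1}\|_q=1.
\end{equation}
\end{definition}

On diagonal matrices this is Boyd's method, which succeeds throughout the range $p\le q$. For general matrices, the known argument requires both powers in \eqref{eq:power} to be operator monotone, that is, $p\le2\le q$. \emph{Does the power iteration compute the norm when $p>2$ or $q<2$?} To our knowledge this has remained open, even for completely positive maps (cf.\ Section~\ref{sec:prior}). We show that it does, with the contraction factor of the commutative theory.

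Throughout, $\Phi$ is \emph{nondegenerate}, meaning $\Phi(I)\succ0$ and $\Phi^*(I)\succ0$. Every nonzero positive map takes this form after restriction to the supports of these two matrices (Section~\ref{sec:notation}). We also assume $n\ge2$.

\subsection{Our contribution}

Write $\KL{\rho}{\sigma}:=\Tr[\rho(\log\rho-\log\sigma)]$ for the quantum relative entropy, $r':=r/(r-1)$ for the conjugate exponent, and
\[
\kappa:=\frac{p-1}{q-1}\in(0,1].
\]

\begin{theorem}[Power iteration]\label{thm:main}
Let $\Phi:M_n\to M_m$ be a nondegenerate positive map, and let $1<p\le q<\infty$. For every $T\ge1$, the iterates \eqref{eq:power} satisfy
\begin{equation}\label{eq:value}
0\le\log\frac{\|\Phi\|_{q\to p}}{\|\Phi(X_T)\|_p}\le\frac{\log n}{p\,q'\,(\kappa^{-1}+\kappa^{-2}+\dots+\kappa^{-T})}.
\end{equation}
If $p<q$, then exactly one $\Xb\succeq0$ with $\|\Xb\|_q=1$ attains the norm. It is positive definite, and
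\begin{equation}\label{eq:iterate}
\KL{\Xb^q}{X_T^q}\le\kappa^T\log n.
\end{equation}
\end{theorem}

\noindent In terms of iteration counts, this reads as follows.

\begin{corollary}\label{cor:main}
In the setting of Theorem~\ref{thm:main}, let $\eps\in(0,1)$. If $p<q$, then after
\[
T=\Big\lceil\frac{q-1}{q-p}\log\frac{2\log n}{\eps^2}\Big\rceil\ \text{iterations}
\]
we have $\|\Phi(X_T)\|_p\ge(1-\eps)\|\Phi\|_{q\to p}$ and $\|X_T^q-\Xb^q\|_1\le\eps$. For all $p\le q$, the first of these inequalities also holds after $T=\lceil\eps^{-1}\log n\rceil$ iterations.
\end{corollary}

The iterates may have extremely small eigenvalues, but these need not be computed to relative accuracy.

\begin{theorem}[Power iteration with approximate updates]\label{thm:approx}
Let $p<q$ and $\eps\in(0,1)$ in the setting of Theorem~\ref{thm:main}. Suppose that each matrix $X_{t+1}^q$ is computed only to additive error $\frac{(q-p)\eps^2}{8(q-1)n}$ in operator norm. The variant of Section~\ref{sec:approx} meets both guarantees of Corollary~\ref{cor:main} after $\big\lceil\frac{q-1}{q-p}\log\frac{4\log n}{\eps^2}\big\rceil$ iterations.
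\end{theorem}

\begin{remark}\upshape Some comments on the scope of these results are in order.
\begin{enumerate}
\item[(i)] An iteration applies $\Phi$ and $\Phi^*$ once each and takes a constant number of matrix powers. We count these operations and do not analyze bit complexity.
\item[(ii)] We assume neither complete positivity nor irreducibility, and the bounds contain no parameter of $\Phi$ other than $n$.
\item[(iii)] The one-step factor $\kappa$ is best possible, and for $p=q$ the bound \eqref{eq:value} is tight up to a factor of $8$ (Section~\ref{sec:global}).
\item[(iv)] The norm is defined over all complex inputs, yet the iterates are positive definite. Thus, for $p\le q$, the norm of every positive map is attained on the positive semidefinite cone. For completely positive and $2$-positive maps this is known for all exponents~\cite{Wat05,Aud09}.
\end{enumerate}
\end{remark}

\paragraph{Proof technique.}
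Our starting point is Padmanabhan's work on Lewis weights~\cite{Pad26}. There, the coordinatewise multiplicative analysis of Cohen and Peng~\cite{CP15} stops at exponent $4$. Padmanabhan goes past this threshold by showing that a fixed-point update contracts the KL divergence \emph{measured from the true weights}. (That paper reports an independent proof of the row-wise contraction by Li Chen.) We adopt this potential. Writing $\calT$ for the update $X_t^q\mapsto X_{t+1}^q$ and $\rb=\Xb^q$, we prove
\[
\KL{\rb}{\calT(\rho)}\le\frac{p-1}{q-1}\,\KL{\rb}{\rho}.
\]
The potential suits matrix powers because it sees the iterate only through its logarithm, and $\log X^r=r\log X$ for every $r$. Operator monotonicity of powers is therefore irrelevant.

What remains is to control how a positive map changes the logarithm. For commuting matrices, Jensen's inequality does this. Our main new step, Lemma~\ref{lem:key}, is a noncommutative substitute. We place the current iterate and the maximizer in one analytic function on a strip. On one boundary line this function is bounded by the optimality of the maximizer, and on the other by the positivity of the map. Its derivative at the origin is the inequality we need.

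\subsection{Prior work}\label{sec:prior}

\paragraph{Nonnegative matrices.}
Boyd~\cite{Boy74} introduced the iteration and proved convergence for $p\le q$ under an irreducibility condition. Bhaskara and Vijayaraghavan~\cite{BV11} gave a polynomial bound on its running time. Gautier, Hein, and Tudisco~\cite{GHT21} analyze it in Hilbert's projective metric $d_H$, where it is Lipschitz with constant at most $\kappa$.

\paragraph{The regime $p\le2\le q$.}
ShahverdiKondori and Chan~\cite{SC22} carried the iteration and the Hilbert-metric approach over to completely positive maps. This approach needs $d_H(X^r,Y^r)\le r\,d_H(X,Y)$ for $r=p-1$ and $r=1/(q-1)$. For matrices, that inequality holds when $r\le1$ and fails when $r>1$. It therefore covers $p\le2\le q$, the range in which Kochanowski, Fawzi, and Rouz\'e~\cite{KFR25} prove convergence.

\paragraph{The regimes $p>2$ and $q<2$.}
For completely positive maps and all $p\le q$, the authors of~\cite{KFR25} obtain a polynomial-time algorithm from a concave reformulation and the ellipsoid method. Its number of iterations is polynomial in the dimension, whereas ours is $O(\log\log n+\log(1/\eps))$ for fixed $p<q$. Proposition~\ref{prop:hilbert} shows that the Hilbert-metric argument cannot be repaired in these regimes.

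\paragraph{Entropy and interpolation.}
Telescoping a relative entropy to the optimum is classical for multiplicative algorithms; see Cover~\cite{Cov84}, and~\cite{LCL21,CL26} for recent developments. Our Lemma~\ref{lem:schur} is Beigi's interpolation argument~\cite{Bei13}, in the form for positive maps due to M\"uller-Hermes and Reeb~\cite{MR17}, combined with H\"older's inequality. Differentiating an interpolation bound at an endpoint to obtain an entropy inequality is also a known device; see Wilde~\cite{Wil15}. Gao and Wang~\cite{GW26} recently derived entropy contraction from hypercontractivity. Their result concerns a linear channel, with the fixed state in the second argument of $D$. Ours concerns a nonlinear map, with the fixed state in the first.

\subsection{Applications}

We give two consequences for quantum information measures. The proofs are in Appendix~\ref{app:apps}.

\paragraph{Optimized R\'enyi divergences.}
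The $\alpha$-$z$ R\'enyi divergence~\cite{AD15} is
\[
D_{\alpha,z}(\omega\,\|\,\nu):=\frac1{\alpha-1}\log\Tr\Big[\big(\omega^{\alpha/2z}\nu^{(1-\alpha)/z}\omega^{\alpha/2z}\big)^z\Big].
\]
For a bipartite state $\omega$, minimizing $D_{\alpha,z}(\omega\,\|\,\tau\otimes\rho)$ over states $\rho$ gives the negative of a conditional entropy when $\tau=I$, and a mutual information when $\tau$ is the first marginal of $\omega$.

\begin{proposition}\label{prop:az}
Let $0<\alpha<1<z$, let $\omega$ be a state on $\mathbb C^k\otimes\mathbb C^n$, and let $\tau\succ0$. Then $T$ power iterations produce a state $\rho_T$ for which $D_{\alpha,z}(\omega\,\|\,\tau\otimes\rho_T)$ is within $(1-\alpha)^T\log n$ of the minimum.
\end{proposition}

\noindent The bound is uniform in $z$. Here $p=z$, so the earlier analysis does not reach $z>2$.

\paragraph{The Petz--Augustin mean.}
Let $A_1,\dots,A_k\in M_n$ be states with $\sum_jA_j\succ0$, and let $w$ be a probability vector with positive entries. The Petz--Augustin mean of order $\alpha$ minimizes
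\[
F(\rho):=\frac1{\alpha-1}\sum_jw_j\log s_j(\rho),\qquad s_j(\rho):=\Tr[A_j^\alpha\rho^{1-\alpha}],
\]
over states. Chu, Tseng, and Li~\cite{CTL25} give a linearly convergent iteration for $\alpha>1/2$, with factor $|1-1/\alpha|$. We cover all of $(0,1)$ with a matrix version of the Lewis update, of the multiplicative type used in~\cite{LCL21}.

\begin{proposition}\label{prop:augustin}
Let $\alpha\in(0,1)$, let $\rb$ minimize $F$, and put $S(\rho):=\sum_jw_jA_j^\alpha/s_j(\rho)$. The states
\[
\rho_0=I/n,\qquad\rho_{t+1}\propto\exp\big((1-\alpha)\log\rho_t+\log S(\rho_t)\big)
\]
satisfy $F(\rho_t)-F(\rb)\le\KL{\rb}{\rho_t}\le(1-\alpha)^t\log n$.
\end{proposition}

\subsection{Notation and preliminaries}\label{sec:notation}

A \emph{state} is a positive semidefinite matrix of trace one. Powers and logarithms of a singular positive semidefinite matrix are taken on its support and set to zero on its kernel. Logarithms are natural, and $1/0:=\infty$. The adjoint is defined by $\Tr[Y\Phi(X)]=\Tr[\Phi^*(Y)X]$. It is positive when $\Phi$ is, and $\|\Phi^*\|_{p'\to q'}=\|\Phi\|_{q\to p}$. We abbreviate $N:=\|\Phi\|_{q\to p}$.

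Let $P$ and $Q$ project onto the supports of $\Phi^*(I)$ and $\Phi(I)$. By positivity, the range of $\Phi$ is supported on $Q$ and that of $\Phi^*$ on $P$, so $\Phi(X)=Q\Phi(PXP)Q$. Restricting to these supports makes $\Phi$ nondegenerate and preserves $N$. A nondegenerate map and its adjoint both preserve positive definiteness, so \eqref{eq:power} is well defined.

Besides H\"older's inequality for Schatten norms, we use the following standard results.

\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item \textup{(Russo--Dye; see~\cite[Chapter~2]{Bha07}.)} If $\mathcal E$ is positive and $\mathcal E(I)=I$, then $\|\mathcal E(K)\|_\infty\le\|K\|_\infty$ for every complex matrix $K$.
\item \textup{(Three lines.)} An entire function that is bounded on the strip $0\le\operatorname{Re}z\le1$, and has modulus at most $1$ on both boundary lines, has modulus at most $1$ on the strip.
\item \textup{(Pinsker.)} States satisfy $\KL{\rho}{\sigma}\ge\frac12\|\rho-\sigma\|_1^2$.
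\item \textup{(L\"owner.)} If $A\succeq B\succ0$, then $\log A\succeq\log B$.
\item \textup{(Golden--Thompson.)} Hermitian matrices satisfy $\Tr e^{A+B}\le\Tr[e^Ae^B]$.
\end{enumerate}
\end{fact}

\noindent We apply the three-lines theorem only to finite sums of terms $ce^{\theta z}$ with $\theta$ real. These are entire and bounded on the strip.

\section{Algorithm and analysis}

We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main} in Section~\ref{sec:exact}, and Theorem~\ref{thm:approx} in Section~\ref{sec:approx}.

\subsection{Computing via exact updates}\label{sec:exact}

It is convenient to track the state $\rho_t=X_t^q$ and to split each update in two. For a state $\rho\succ0$, define
\begin{equation}\label{eq:half}
\begin{aligned}
\lambda&:=\|\Phi(\rho^{1/q})\|_p,&\qquad\sigma&:=\big(\Phi(\rho^{1/q})/\lambda\big)^p,\\
\mu&:=\|\Phi^*(\sigma^{1/p'})\|_{q'},&\qquad\calT(\rho)&:=\big(\Phi^*(\sigma^{1/p'})/\mu\big)^{q'}.
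\end{aligned}
\end{equation}
Both $\sigma$ and $\calT(\rho)$ are positive definite states. Since $p/p'=p-1$ and $q'/q=1/(q-1)$, Algorithm~\ref{alg} is the iteration \eqref{eq:power}.

\begin{algorithm}[h]
\caption{Power iteration}\label{alg}
\begin{algorithmic}[1]
\Require Nondegenerate positive map $\Phi:M_n\to M_m$, exponents $1<p\le q<\infty$, integer $T\ge1$.
\State Set $\rho_0:=I/n$.
\For{$t=0,1,\dots,T-1$}
\State Compute $\lambda_t,\sigma_t,\mu_t$, and $\rho_{t+1}:=\calT(\rho_t)$ from $\rho_t$ by \eqref{eq:half}.
\EndFor
\State \Return $X_T:=\rho_T^{1/q}$ and $\lambda_T:=\|\Phi(X_T)\|_p$.
\end{algorithmic}
\end{algorithm}

The target of the iteration is described by two equations.

\begin{definition}
Let $\Psi$ be a positive map, $a\in[0,1)$, and $b\in(0,1)$. A pair of states $(\rb,\sg)$ is an \emph{$(a,b)$-fixed pair} of $\Psi$ if
\begin{equation}\label{eq:pair}
\Psi(\rb^{\,a})=\sg^{\,b}\qquad\text{and}\qquad\Psi^*(\sg^{\,1-b})=\rb^{\,1-a}.
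\end{equation}
\end{definition}

\begin{lemma}\label{lem:exist}
The norm $N$ is attained at $\rb^{\,1/q}$ for some state $\rb$. Every such $\rb$ belongs to a $(1/q,1/p)$-fixed pair $(\rb,\sg)$ of $\Phi/N$. If $p<q$, then both states are positive definite.
\end{lemma}

\noindent The proof is in Appendix~\ref{app:support}. We fix such a pair for the analysis of Algorithm~\ref{alg}.

\subsubsection{The power update contracts relative entropy}

We first bound the effect of a single positive map on logarithms. The two states below may be singular.

\begin{lemma}\label{lem:key}
Let $(\rb,\sg)$ be an $(a,b)$-fixed pair of a positive map $\Psi$ with $\|\Psi\|_{1/a\to1/b}\le1$. For every $X\succ0$ with $\Psi(X)\succ0$,
\begin{equation}\label{eq:key}
\Tr\big[\sg\,(b\log\sg-\log\Psi(X))\big]\le\Tr\big[\rb\,(a\log\rb-\log X)\big].
\end{equation}
\end{lemma}

\begin{proof}
Put $G:=\Psi(X)$. For complex $z$, define
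\[
A(z):=X^{z/2}\,\rb^{\,a(1-z)}X^{z/2},\qquad B(z):=G^{-z/2}\,\sg^{\,1-b(1-z)}G^{-z/2},\qquad f(z):=\Tr\big[B(z)\Psi(A(z))\big].
\]
We claim that $|f|\le1$ on both boundary lines of the strip.

Let $z=iy$ with $y$ real. The outer factors of $A(z)$ and $B(z)$ are unitary. Hence $A(z)$ has the singular values of $\rb^{\,a}$, and $B(z)$ has those of $\sg^{\,1-b}$. So $\|A(z)\|_{1/a}=\|B(z)\|_{1/(1-b)}=1$, and H\"older's inequality gives
\[
|f(z)|\le\|\Psi(A(z))\|_{1/b}\le1.
\]

Let $z=1+iy$. Then $A(z)=X^{1/2}KX^{1/2}$ and $B(z)=G^{-1/2}MG^{-1/2}$, where
\[
K:=X^{iy/2}\,\rb^{\,-iay}X^{iy/2},\qquad M:=G^{-iy/2}\,\sg^{\,1+iby}G^{-iy/2}.
\]
Here $\|K\|_\infty=1$ and $\|M\|_1=1$. The map $\mathcal E(\cdot):=G^{-1/2}\Psi(X^{1/2}\cdot X^{1/2})G^{-1/2}$ is positive and unital. By the Russo--Dye theorem,
\[
|f(z)|=|\Tr[M\mathcal E(K)]|\le\|M\|_1\|K\|_\infty=1.
\]

The three-lines theorem now gives $\operatorname{Re}f(\theta)\le1$ for $\theta\in[0,1]$. By \eqref{eq:pair}, $f(0)=\Tr[\sg^{\,1-b}\sg^{\,b}]=1$. Therefore $\operatorname{Re}f'(0)\le0$. To compute this derivative, note that
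\begin{align*}
A'(0)&=\tfrac12\big((\log X)\rb^{\,a}+\rb^{\,a}\log X\big)-a\,\rb^{\,a}\log\rb,\\
B'(0)&=-\tfrac12\big((\log G)\sg^{\,1-b}+\sg^{\,1-b}\log G\big)+b\,\sg^{\,1-b}\log\sg.
\end{align*}
Using both equations in \eqref{eq:pair} and cyclicity of the trace,
\begin{align*}
f'(0)&=\Tr\big[\Psi^*(\sg^{\,1-b})A'(0)\big]+\Tr\big[B'(0)\Psi(\rb^{\,a})\big]\\
&=\Tr\big[\rb^{\,1-a}A'(0)\big]+\Tr\big[B'(0)\sg^{\,b}\big]\\
&=\Tr\big[\rb\,(\log X-a\log\rb)\big]+\Tr\big[\sg\,(b\log\sg-\log G)\big].
\end{align*}
This number is real and nonpositive, which is \eqref{eq:key}.
\end{proof}

One application of Lemma~\ref{lem:key} to each half of the update gives the contraction.

\begin{lemma}\label{lem:contract}
Let $\rho\succ0$ be a state, and let $\lambda,\mu$ be as in \eqref{eq:half}. Then
\begin{gather}
\log(N/\lambda)\le\tfrac1q\,\KL{\rb}{\rho},\label{eq:gap}\\
\KL{\rb}{\calT(\rho)}+q'(p-1)\log(N/\lambda)+q'\log(N/\mu)\le\kappa\,\KL{\rb}{\rho}.\label{eq:contract}
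\end{gather}
In particular, $\KL{\rb}{\calT(\rho)}\le\kappa\,\KL{\rb}{\rho}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:key} to $\Psi=\Phi/N$, with $(a,b)=(1/q,1/p)$ and $X=\rho^{1/q}$. Since $\Psi(X)=(\lambda/N)\sigma^{1/p}$, we obtain
\begin{equation}\label{eq:first}
\tfrac1p\,\KL{\sg}{\sigma}+\log(N/\lambda)\le\tfrac1q\,\KL{\rb}{\rho}.
\end{equation}
This implies \eqref{eq:gap}.

Reading \eqref{eq:pair} in the other order, $(\sg,\rb)$ is a $(1/p',1/q')$-fixed pair of $\Phi^*/N$. This map has $S_{p'}\to S_{q'}$ norm one, and it sends $\sigma^{1/p'}$ to $(\mu/N)\calT(\rho)^{1/q'}$. So Lemma~\ref{lem:key} also gives
\begin{equation}\label{eq:second}
\tfrac1{q'}\,\KL{\rb}{\calT(\rho)}+\log(N/\mu)\le\tfrac1{p'}\,\KL{\sg}{\sigma}.
\end{equation}
Multiply \eqref{eq:first} by $q'(p-1)$ and \eqref{eq:second} by $q'$, and add. The terms in $\KL{\sg}{\sigma}$ cancel because $(p-1)/p=1/p'$. Since $q'(p-1)/q=\kappa$, the result is \eqref{eq:contract}. The last assertion holds because $\lambda,\mu\le N$.
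\end{proof}

\subsubsection{From entropy contraction to a norm bound}

The logarithmic terms in \eqref{eq:contract} yield progress even when $\kappa=1$. Write $D_t:=\KL{\rb}{\rho_t}$ and $e_t:=\log(N/\lambda_t)\ge0$.

\begin{lemma}\label{lem:telescope}
The sequence $e_t$ is nonincreasing, and for every $T\ge1$,
\[
\kappa^{-T}D_T+p\,q'\sum_{t=1}^T\kappa^{-t}e_t\le\log n.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:half} and two uses of H\"older's inequality,
\[
\lambda_t=\Tr\big[\sigma_t^{1/p'}\Phi(\rho_t^{1/q})\big]\le\mu_t=\Tr\big[\sigma_t^{1/p'}\Phi(\rho_{t+1}^{1/q})\big]\le\lambda_{t+1}.
\]
Thus $e_t$ is nonincreasing, and both $\log(N/\lambda_t)$ and $\log(N/\mu_t)$ are at least $e_{t+1}$. So \eqref{eq:contract} gives
\[
D_{t+1}+p\,q'e_{t+1}\le\kappa D_t.
\]
Multiply by $\kappa^{-(t+1)}$ and sum over $0\le t<T$. Finally, $D_0=\log n+\Tr[\rb\log\rb]\le\log n$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

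\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Lemma~\ref{lem:telescope}, drop $D_T\ge0$ and use $e_t\ge e_T$ to get \eqref{eq:value}. Dropping the sum instead gives \eqref{eq:iterate}, with $\Xb=\rb^{\,1/q}$.

For uniqueness, let $p<q$, and suppose that the norm is also attained at $\rho^{1/q}$ for a state $\rho$. By Lemma~\ref{lem:exist}, $\rho$ is positive definite and belongs to a fixed pair, so $\calT(\rho)=\rho$. Lemma~\ref{lem:contract} gives $\KL{\rb}{\rho}\le\kappa\,\KL{\rb}{\rho}$. This divergence is finite and $\kappa<1$, so $\rho=\rb$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $p<q$. Since $\kappa\le\exp(-\frac{q-p}{q-1})$, the stated $T$ gives $D_T\le\eps^2/2$. Pinsker's inequality yields $\|\rho_T-\rb\|_1\le\eps$. By \eqref{eq:gap}, $e_T\le\eps$, and hence $\lambda_T\ge(1-\eps)N$. For the last assertion, \eqref{eq:value} gives $e_T\le(\log n)/T$, because $\kappa\le1$ and $pq'\ge1$.
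\end{proof}

\subsection{Computing via approximate updates}\label{sec:approx}

The potential can only decrease when its second argument grows. We therefore round upward. Let $\eta:=(1-\kappa)\eps^2/4$. Suppose that at step $t$ we are given a Hermitian matrix $H_t$ with
\[
\|H_t-\calT(\rho_t)\|_\infty\le\frac{\eta}{2n},
\]
which is the accuracy in Theorem~\ref{thm:approx}. We replace the update of Algorithm~\ref{alg} by
\[
\rho_{t+1}:=\frac{H_t+\frac{\eta}{2n}I}{\Tr H_t+\eta/2}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The numerator dominates $\calT(\rho_t)$, and its trace is at most $1+\eta$. So $\rho_{t+1}$ is a state with $\rho_{t+1}\succeq e^{-\eta}\calT(\rho_t)\succ0$. By monotonicity of the logarithm and Lemma~\ref{lem:contract},
\[
D_{t+1}\le\KL{\rb}{\calT(\rho_t)}+\eta\le\kappa D_t+\eta.
\]
Thus $D_T\le\kappa^T\log n+\eta/(1-\kappa)\le\eps^2/2$. Pinsker's inequality and \eqref{eq:gap} finish the proof as before.
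\end{proof}

\section{Two additional perspectives on the power iteration}

We now explain where the factor $\kappa$ comes from, and why the change of potential is needed.

\subsection{Entropy dynamics: a data-processing perspective}\label{sec:global}

Suppose that $\Psi$ acts on diagonal matrices as a nonnegative matrix $(\Psi_{ji})$, and that the fixed pair is diagonal and positive definite. The equations \eqref{eq:pair} then say that
\[
\pi_{ij}:=\sg_j^{\,1-b}\,\Psi_{ji}\,\rb_i^{\,a}
\]
is a coupling of $\rb$ and $\sg$. Moreover, $\Psi(x)_j/\sg_j^{\,b}$ is the conditional mean of $x_i/\rb_i^{\,a}$ given $j$. So \eqref{eq:key} is Jensen's inequality, and it holds at every fixed pair. For noncommuting matrices there is no such coupling, and our proof uses the global optimality of the pair in its place.

At the excluded endpoint $a=b=1$, inequality \eqref{eq:key} takes the form of the data-processing inequality $\KL{\Psi(\rb)}{\Psi(X)}\le\KL{\rb}{X}$. From this viewpoint, the maps $\Phi$ and $\Phi^*$ never increase the error, and all of the contraction comes from the powers. They contribute $p/q$ in \eqref{eq:first} and $q'/p'$ in \eqref{eq:second}, whose product is $\kappa$. Maps that lose no information should therefore be extremal, and they are.

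\paragraph{Sharpness for $p<q$.}
Let $\Phi$ be the identity on $M_2$, so that $\rb=I/2$. If $\rho\propto\Diag(1,\delta)$, then $\calT(\rho)\propto\Diag(1,\delta^\kappa)$. As $\delta\to0$, the two divergences from $\rb$ are $\frac12\log\frac1\delta+O(1)$ and $\frac\kappa2\log\frac1\delta+O(1)$. Their ratio tends to $\kappa$.

\paragraph{Sharpness for $p=q$.}
Let $n\ge3$ and $T\ge\log n$. Take $\Phi(X)=KXK$, where $K^2=\Diag(1,c,\dots,c)$ and $c^{pp'T}=n^{-1/2}$. Then $N=1$. Each update multiplies the last $n-1$ diagonal entries by $c^{p+p'}=c^{pp'}$ before normalizing. So $\rho_T\propto\Diag(1,n^{-1/2},\dots,n^{-1/2})$, and its first entry is at most $1/2$. Using $1-e^{-x}\ge x/2$ on $[0,1]$,
\[
\log\frac1{\lambda_T}\ge\frac{1-\lambda_T^p}{p}\ge\frac{1-c^p}{2p}\ge\frac{\log n}{8\,p\,p'\,T}.
\]

\subsection{Metric dynamics: the limits of Hilbert's projective metric}

For $X,Y\succ0$, let $d_H(X,Y):=\log\min\{\beta/\alpha:\alpha X\preceq Y\preceq\beta X,\ \alpha>0\}$. Outside the range $p\le2\le q$, the update has no Lipschitz constant in $d_H$ that depends only on the exponents and the dimensions.

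\begin{proposition}\label{prop:hilbert}
Let $1<p\le q<\infty$, with $p>2$ or $q<2$. There are nondegenerate completely positive maps with $m,n\le3$, and inputs with $d_H(X,Y)\le\log3$, whose updates under \eqref{eq:power} are arbitrarily far apart in $d_H$.
\end{proposition}

\begin{proof}
Let $u_1=(1,\delta)$, $u_2=(1,-\delta)$, and $u_3=(0,\delta)$. Define $\Phi:M_3\to M_2$ by $\Phi(X):=\sum_jX_{jj}u_ju_j^*$, so that $\Phi^*(Y)=\Diag(u_j^*Yu_j)_{j\le3}$. For a fixed positive vector $x$,
\[
G_x:=\Phi(\Diag x)=\begin{pmatrix}x_1+x_2&(x_1-x_2)\delta\\(x_1-x_2)\delta&(x_1+x_2+x_3)\delta^2\end{pmatrix}.
\]
Fix $r>1$ and let $\delta\to0$. Both $(G_x^r)_{11}$ and $u_1^*G_x^ru_1$ are $\Theta(1)$. If $x_1=x_2$, then $(G_x^r)_{22}=\Theta(\delta^{2r})$. If $x_1\ne x_2$, the top unit eigenvector has second coordinate of size $\Theta(\delta)$, so $(G_x^r)_{22}=\Omega(\delta^2)$. The ratio between these two cases is unbounded.

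If $p>2$, take $r=p-1$ and the inputs $I$ and $\Diag(2,1,1)$. Before normalization, each update is diagonal, with first entry $\Theta(1)$ and third entry $(\delta^2(G_x^r)_{22})^{1/(q-1)}$. So the distance between the updates tends to infinity.

If $q<2$, run the iteration for the map $\Phi^*$, with inputs $X=\Diag(1,\delta^{-2})$ and $Y=X+\frac1{2\delta}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $d_H(X,Y)=\log3$, and the images of the inputs are $\Diag(2,2,1)$ and $\Diag(3,1,1)$. The updates are proportional to $G_x^r$ and $G_y^r$, where $r=1/(q-1)>1$, $x=(2^{p-1},2^{p-1},1)$, and $y=(3^{p-1},1,1)$. Comparing their diagonal entries gives the claim.
\end{proof}

\appendix

\section{Omitted proofs of supporting lemmas}\label{app:support}

We first show that a positive definite fixed pair certifies the norm over all complex inputs. This is where the ordering of the exponents enters.

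\begin{lemma}[Schur test]\label{lem:schur}
If a positive map $\Psi$ has an $(a,b)$-fixed pair with $a\le b$ and $\rb,\sg\succ0$, then $\|\Psi\|_{1/a\to1/b}=1$.
\end{lemma}

\begin{proof}
The input $\rb^{\,a}$ shows that the norm is at least $1$. The unit ball of $\|\cdot\|_{1/a}$ is the closed convex hull of the matrices $U\xi^a$, with $U$ unitary and $\xi\succ0$ a state. By duality, it suffices to prove
\[
\big|\Tr[V\zeta^{1-b}\,\Psi(U\xi^a)]\big|\le1
\]
for all unitaries $U,V$ and positive definite states $\xi,\zeta$.

By \eqref{eq:pair}, the positive maps
\begin{align*}
\mathcal E(K)&:=\sg^{\,-b/2}\,\Psi\big(\rb^{\,a/2}K\rb^{\,a/2}\big)\,\sg^{\,-b/2},\\
\mathcal F(M)&:=\rb^{\,-(1-a)/2}\,\Psi^*\big(\sg^{\,(1-b)/2}M\sg^{\,(1-b)/2}\big)\,\rb^{\,-(1-a)/2}
\end{align*}
are unital. Put $r:=a/b\in[0,1]$, and define
\[
K(z):=\rb^{\,-rz/2}\,U\xi^{rz}\,\rb^{\,-rz/2},\qquad M(z):=\sg^{\,-(1-z)/2}\,V\zeta^{1-z}\,\sg^{\,-(1-z)/2}.
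\]
By the definition of the adjoint, the following two expressions agree:
\[
g(z):=\Tr\big[\sg^{\,1/2}M(z)\sg^{\,1/2}\,\mathcal E(K(z))\big]=\Tr\big[\mathcal F(M(z))\,\rb^{\,1/2}K(z)\rb^{\,1/2}\big].
\]
If $\operatorname{Re}z=0$, then $K(z)$ is unitary and $\|\sg^{\,1/2}M(z)\sg^{\,1/2}\|_1=1$. The first expression and the Russo--Dye theorem give $|g(z)|\le1$. If $\operatorname{Re}z=1$, then $M(z)$ is unitary, and H\"older's inequality gives
\[
\|\rb^{\,1/2}K(z)\rb^{\,1/2}\|_1\le\|\rb^{\,(1-r)/2}\|_{2/(1-r)}^2\,\|\xi^r\|_{1/r}=1.
\]
The second expression then gives $|g(z)|\le1$. By the three-lines theorem $|g(b)|\le1$, and $g(b)=\Tr[V\zeta^{1-b}\Psi(U\xi^a)]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Let $N_+>0$ be the maximum of $\|\Phi(\rho^{1/q})\|_p$ over states $\rho$, and let $\rb$ be any maximizer. Put $\sg:=(\Phi(\rb^{\,1/q})/N_+)^p$. By H\"older's inequality, $(\rb,\sg)$ maximizes
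\[
\Tr\big[\sigma^{1/p'}\Phi(\rho^{1/q})\big]
\]
over pairs of states, with value $N_+$. In particular, $\rb$ is optimal for $\sigma=\sg$. The equality case of H\"older's inequality gives $\Phi^*(\sg^{\,1/p'})=N_+\rb^{\,1/q'}$. So $(\rb,\sg)$ is a $(1/q,1/p)$-fixed pair of $\Phi/N_+$. It remains to prove that $N_+=N$, and that the pair is positive definite when $p<q$.

Let $p<q$, and let $P$ and $Q$ now project onto the kernels of $\rb$ and $\sg$. The fixed-pair equations give
\[
\Tr[\sg^{\,1/p'}\Phi(P)]=0\qquad\text{and}\qquad\Tr[Q\,\Phi(\rb^{\,1/q})]=0.
\]
Evaluate the objective at $\rb+\delta P$ and $\sg+\delta Q$, whose traces are $1+O(\delta)$. By homogeneity and maximality,
\[
N_++\delta^{1/q+1/p'}\Tr[Q\,\Phi(P)]\le N_++O(\delta).
\]
Since $1/q+1/p'<1$, letting $\delta\to0$ forces $\Tr[Q\,\Phi(P)]=0$. Thus $\Tr[(\sg^{\,1/p'}+Q)\Phi(P)]=0$. The first factor is positive definite, so $\Phi(P)=0$. Then $\Tr[\Phi^*(I)P]=0$, and nondegeneracy gives $P=0$. Hence $\rb\succ0$, and so $\sg\succ0$. Lemma~\ref{lem:schur} now gives $N=N_+$.

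Finally, for $q>p$ we have $\|X\|_q\le\|X\|_p\le n^{1/p-1/q}\|X\|_q$. So both $N$ and $N_+$ are continuous as $q$ decreases to $p$, and they also agree at $q=p$.
\end{proof}

\section{Omitted proofs of the applications}\label{app:apps}

\begin{proof}[Proof of Proposition~\ref{prop:az}]
Put $p:=z$, $q:=z/(1-\alpha)$, and
\[
\Phi(X):=\omega^{\alpha/2z}\big(\tau^{1/q}\otimes X\big)\omega^{\alpha/2z}.
\]
This map is positive and nonzero, and $D_{\alpha,z}(\omega\,\|\,\tau\otimes\rho)=-q\log\|\Phi(\rho^{1/q})\|_p$. By Lemma~\ref{lem:exist}, the minimum over states is $-q\log N$. Run Algorithm~\ref{alg} on the nondegenerate restriction of $\Phi$. By \eqref{eq:gap} and Lemma~\ref{lem:telescope}, the error after $T$ steps is $q\,e_T\le D_T\le\kappa^T\log n$. Finally, $\kappa\le p/q=1-\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:augustin}]
Put $\gamma:=1-\alpha$ and $\overline s_j:=s_j(\rb)>0$. The matrix $\rb^{\,\gamma}$ maximizes $X\mapsto\sum_jw_j\log\Tr[A_j^\alpha X]$ over the convex set $\{X\succeq0:\|X\|_{1/\gamma}\le1\}$. Hence it also maximizes the linearization $X\mapsto\Tr[S(\rb)X]$ over that set, with value $1$. The equality case of H\"older's inequality gives $S(\rb)=\rb^{\,\alpha}$. In particular, $\rb\succ0$.

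Define the positive map $\Psi:M_k\to M_n$ by $\Psi(Y):=\sum_jY_{jj}\,w_jA_j^\alpha/\overline s_j$. Then $\Psi(I)=\rb^{\,\alpha}$ and $\Psi^*(\rb^{\,\gamma})=\Diag(w)$. So $(\Diag(w),\rb)$ is a positive definite $(0,\alpha)$-fixed pair of $\Psi$, and $\|\Psi\|_{\infty\to1/\alpha}=1$ by Lemma~\ref{lem:schur}.

Apply Lemma~\ref{lem:key} with $X=\Diag(\overline s_j/s_j(\rho_t))_{j\le k}$, for which $\Psi(X)=S(\rho_t)$. We obtain
\[
\Tr\big[\rb\,(\alpha\log\rb-\log S(\rho_t))\big]\le-\sum_jw_j\log\frac{\overline s_j}{s_j(\rho_t)}=-\gamma\big(F(\rho_t)-F(\rb)\big).
\]
By the Golden--Thompson inequality, the normalizing trace in the update is at most $\Tr[\rho_t^\gamma S(\rho_t)]=1$. Therefore
\begin{align*}
\KL{\rb}{\rho_{t+1}}&\le\gamma\,\KL{\rb}{\rho_t}+\Tr\big[\rb\,(\alpha\log\rb-\log S(\rho_t))\big]\\
&\le\gamma\,\KL{\rb}{\rho_t}-\gamma\big(F(\rho_t)-F(\rb)\big).
\end{align*}
The left side is nonnegative, so $F(\rho_t)-F(\rb)\le\KL{\rb}{\rho_t}$. Since $F(\rho_t)\ge F(\rb)$, the divergence contracts by $\gamma$ at each step. It starts at $\KL{\rb}{I/n}\le\log n$, which completes the proof.
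\end{proof}

\end{document}
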